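\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\newtheorem{assm}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Sharp Bounds on Electoral Accountability and Selection with Many Inattentive Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Hu (2023) compute the incentive power of a symmetric electorate of three rationally inattentive voters, and find that partisanship has an ambiguous effect on it. We study any odd number of voters with arbitrary preferences and bandwidths. We prove a sharp upper bound on incentive power in terms of the Bhattacharyya coefficients of voters' signals. With a common bandwidth, an electorate of centrists is best at every size if and only if the unbiased signal minimizes this coefficient. Shannon and quadratic attention costs both fail that test. Under these costs, two maximally partisan wings and a single centrist asymptotically minimize the probability of an electoral mistake among all electorates, including the leading constant. Under quadratic cost they are exactly and uniquely optimal at every sufficiently large size.
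\end{abstract}

\section{Introduction}

Personalized news lets each voter spend his limited attention on the evidence that matters most to him. Partisans use this freedom to consume biased information. This paper asks how much electoral accountability and selection a society of such voters can achieve, and which distribution of partisanship achieves the most.

We work in the model of Li and Hu (2023), hereinafter LH. An incumbent's hidden effort affects his performance. Voters learn about performance subject to a bandwidth constraint, and then vote on whether to keep him. Equilibrium outcomes depend on the \emph{societal incentive power} $\xi$, which is the effect of good performance on the probability of re-election. The main theorem of LH computes $\xi$ for one centrist and two mirror-image partisans. Partisanship makes each partisan less responsive to performance, but it also passes the decision to the centrist more often. The net effect can have either sign.

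We drop both the restriction to three voters and the symmetry. The relevant feature of a signal turns out to be its \emph{overlap} $Z$, the Bhattacharyya coefficient between its distributions under good and bad performance. Theorem \ref{thm_all} shows that if $N=2n+1$ voters all have overlap at least $Z$, then
\[
\xi\ \le\ \sqrt{1-Z^2}\,\sum_{j=0}^{n}\binom{2j}{j}\Big(\frac Z2\Big)^{2j},
\]
with equality only for identical centrists.

Theorem \ref{thm_best} uses this inequality to optimize over all preference profiles when voters share a bandwidth $I$. For every attention cost, it gives the best exponential rate at which $\xi$ can approach one, and a necessary and sufficient condition for centrists to be best at every $N$. For the two standard costs, the condition fails and full polarization is asymptotically optimal. With quadratic cost, for example,
\[
\max\xi\ =\ 1-\big(1-\sqrt I\,\big)\Big(\frac{1-I}{1+I}\Big)^{n}\qquad\text{for all large } n.
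\]
The maximum is attained by $n$ extreme voters on each side and one centrist.

To see why extremists can be useful, note that a sufficiently extreme voter crosses the party line only on conclusive evidence. If two such wings have equal size, their party-line votes cancel and a single defection decides the election correctly. Whether this is the best use of attention depends on the price of conclusive evidence. Proposition \ref{prop_cs} locates the dividing line. For attention functions with curvature $(1-\mu^2)^{-\sigma}$, centrists are best at every size when $\sigma\ge 3/2$, and full polarization is asymptotically best when $\sigma<3/2$. Quadratic cost has $\sigma=0$ and Shannon cost has $\sigma=1$.

\subsection{Related literature}

\paragraph{Electoral accountability and selection} The model, the description of optimal signals, and the reduction of equilibrium outcomes to $\xi$ are due to LH. Their Theorem 1 is the closest earlier result that we know of. Aytimur and Bruns (2016) show that a large electorate with noisy private signals can discipline an incumbent. Our question is how the preferences behind voters' chosen signals affect that discipline.

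\paragraph{Biased and costly information} Calvert (1985) and Suen (2004) explain why a decision-maker can prefer biased advice. Dewatripont and Tirole (1999) give an incentive-based case for opposed advocates. Martinelli (2006) studies large elections with costly unbiased signals. Cheng and B\"orgers (2026) study the value of disagreement by fixing marginal signal distributions and varying their dependence. We keep signals conditionally independent and let preferences determine the marginals.

\paragraph{Detection and Bernoulli sums} The Bhattacharyya coefficient is a classical tool for bounding testing errors (Kailath, 1967). Tsitsiklis (1988) shows that identical sensors are asymptotically optimal for two hypotheses when the rule that combines their reports is also optimized. Our rule is fixed at simple majority, and identical voters can be exponentially worse than the optimum. Related extremal results for independent Bernoulli variables include Hoeffding (1956), who fixes the mean, Baillon, Cominetti, and Vaisman (2016), who fix the variance, and Kontorovich (2026), who bounds total variation up to constants. Our Lemma \ref{lem_major} constrains each variable in Hellinger distance and gives the exact extremum.

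\section{Model}

\subsection{Setup}

An incumbent $R$ faces a challenger $L$. The incumbent privately knows his ability $\theta$, which is high or low and has mean zero. The challenger's expected ability is also zero. Only the high type can exert effort, which costs $c>0$. Effort raises the probability of good performance ($\omega=1$), as opposed to bad performance ($\omega=-1$), by $\Delta>0$. Winning the election is worth one. Write $\hat c=c/\Delta$.

There are $N=2n+1$ voters, $n\ge1$. Each has one vote, and the majority decides. Voter $k$ votes expressively and gains $v_k+\theta$ by choosing $R$ over $L$, where $v_k\in(-1,1)$. He is a \emph{centrist} if $v_k=0$. While the incumbent chooses effort, voter $k$ chooses a finite signal about $\omega$ whose attention cost is at most his bandwidth $I_k$. Signals are independent conditional on $\omega$. An \emph{electorate} is any list $(v_k,I_k)_{k=1}^N$.

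Accountability is \emph{sustainable} if the high type exerts effort in some perfect Bayesian equilibrium. The degree of \emph{electoral selection} is the winner's expected ability.

\subsection{Key assumptions}

We maintain the two assumptions of LH.

\begin{assm}
When the high type exerts effort, $\EE[\theta\mid\omega]=\omega$. In particular, the two states are then equally likely.
\end{assm}

\begin{assm}
When the high type exerts effort, a signal that induces the posterior mean $\mu$ of $\omega$ costs $\EE[h(\mu)]$. The function $h$ is even, continuous, and strictly convex on $[-1,1]$, and twice differentiable on $(-1,1)$. Moreover, $h(0)=0<I_k<h(1)$.
\end{assm}

We use the following facts from Lemmas 2 and 3 of LH. When the high type exerts effort, each voter has a unique optimal signal. It exhausts his bandwidth and consists of a voting recommendation that he strictly prefers to follow. It recommends the two candidates equally often if $v_k=0$. Otherwise it is biased toward his own party, and weakly more so as $|v_k|$ grows.

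Describe a binary signal by its error probabilities
\[
p=\PP(L\mid\omega=1),\qquad q=\PP(R\mid\omega=-1).
\]
The signal is \emph{neutral} if $p=q$. Its \emph{incentive power} and its \emph{overlap} are
\[
P=1-p-q,\qquad Z=\sqrt{p(1-q)}+\sqrt{q(1-p)}.
\]
Optimal signals have $P,Z\in(0,1)$. For a profile of binary signals, define
\[
\xi=\PP(R\text{ wins}\mid\omega=1)-\PP(R\text{ wins}\mid\omega=-1).
\]
Thus $(1-\xi)/2$ is the probability of an electoral mistake. The societal incentive power of an electorate is the value of $\xi$ at its optimal signals.

\section{Analysis}

Section \ref{sec_bench} solves symmetric electorates of any size. Section \ref{sec_signal} describes the signals that preferences can generate. Section \ref{sec_main} contains the main results, and Section \ref{sec_cs} gives comparative statics. Proofs are in the appendix.

\subsection{Benchmark}\label{sec_bench}

In a \emph{two-wing} profile, $n$ voters use a signal $(p,q)$ with incentive power $P_1>0$ and overlap $Z$. Another $n$ voters use $(q,p)$. The last voter uses a neutral signal with incentive power $P_0$. The probability that $j$ voters from each wing split their votes evenly is, in either state,
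\[
D_j=\sum_{i=0}^j\binom ji^2[p(1-q)]^i[q(1-p)]^{j-i}.
\]

\begin{lem}\label{lem_wings}
In a two-wing profile,
\[
\xi=P_1\sum_{j=0}^{n-1}D_j+D_nP_0
\qquad\text{and}\qquad
(1-P_0)D_n\le1-\xi\le\sum_{j\ge n}D_j.
\]
Moreover, $Z^{2j}/(j+1)\le D_j\le Z^{2j}$, and $D_j=O(j^{-1/2}Z^{2j})$ if $pq>0$.
\end{lem}

For $n=1$ this is $\xi=P_1+D_1P_0$, the formula in Theorem 1 of LH for the case in which all three voters can be pivotal. For $N$ identical centrists with overlap $Z\in(0,1)$, it gives
\[
\xi=\bar\xi_N(Z):=\sqrt{1-Z^2}\,\sum_{j=0}^n\binom{2j}{j}\Big(\frac Z2\Big)^{2j}.
\]
Since $\binom{2n}{n}\ge4^n/(2\sqrt n)$, it also gives
\begin{equation}\label{eq_neutral}
1-\bar\xi_N(Z)\ge\frac{1-\sqrt{1-Z^2}}{2\sqrt n}\,Z^{2n}.
\end{equation}

\subsection{Optimal personalized signals}\label{sec_signal}

Fix a bandwidth $I$. Let $d\in(0,1)$ be the unique solution of
\[
\frac{1+d}2\,h\Big(\frac{1-d}{1+d}\Big)+\frac{1-d}2\,h(1)=I.
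\]
The \emph{corner signals} $(0,d)$ and $(d,0)$ exhaust the bandwidth, and they recommend crossing the party line only when the state is certain. Some of our results use the condition
\begin{equation}\tag{H$_\beta$}
h(1)-h(\mu)=O\big((1-\mu)^\beta\big)\quad\text{as }\mu\uparrow1,
\end{equation}
where $\beta\in(0,1]$. Quadratic cost satisfies it with $\beta=1$, and Shannon cost satisfies it with every $\beta<1$. Finally, let
\[
\kappa(\mu)=(1-\mu^2)^{3/2}h''(\mu),\qquad\mu\in[0,1).
\]

\begin{lem}\label{lem_front}
There is a continuous, convex, strictly decreasing function $\Gamma:[0,d]\to[0,d]$, equal to its own inverse, whose graph (the \emph{frontier}) has the following properties.
\begin{enumerate}[(i)]
\item Every optimal signal lies on the frontier. Every point of the frontier, except possibly the corners, is optimal for some $v\in(-1,1)$.
\item Under \textup{(H$_\beta$)}, $d-\Gamma(p)=O(p^\beta)$. If $\beta=1$, then voters with $|v|$ close enough to one choose corner signals.
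\item Along the frontier from the neutral signal to a corner, overlap is nondecreasing if $\kappa$ is nondecreasing. It is strictly decreasing if $\kappa$ is strictly decreasing.
\end{enumerate}
\end{lem}

\subsection{Electoral accountability and selection}\label{sec_main}

The main step is an inequality about majority rule that does not involve attention costs.

\begin{lem}\label{lem_major}
Let $Z\in(0,1)$. If $N=2n+1$ conditionally independent binary signals all have overlap at least $Z$, then $\xi\le\bar\xi_N(Z)$. Equality holds if and only if $p_k=q_k=(1-\sqrt{1-Z^2})/2$ for every $k$.
\end{lem}

The proof examines the most biased group of voters in a maximizing profile. If that group is a majority, reducing a member's bias raises $\xi$. If it is a minority, a rigidity property of pivot probabilities shows that the first-order conditions cannot all hold.

Let $B_N(u)$ be the probability that a binomial $(N,u)$ variable exceeds $n$.

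\begin{thm}\label{thm_all}
Take any electorate, and let $P_k$ and $Z_k$ be the incentive power and overlap of voter $k$'s optimal signal.
\begin{enumerate}[(i)]
\item An equilibrium with accountability exists exactly when $\xi\ge\hat c$. Electoral selection is $\xi/2$ in that equilibrium, and it is zero without accountability.
\item We have
\[
B_N\big(\min_kP_k\big)\le\xi\le\bar\xi_N\big(\min_kZ_k\big).
\]
The upper bound is attained if and only if all voters are centrists with the same bandwidth.
\item Among electorates with common bandwidth $I$, the infimum of $\xi$ is $B_N(1-d)$.
\end{enumerate}
\end{thm}

Part (i) is LH's reduction, whose proof does not depend on the number of voters. The upper bound in Part (ii) says that bias never helps at a given overlap. It can help only by making a smaller overlap affordable.

Now fix a common bandwidth $I$, and let $\xi_N^*$ be the supremum of $\xi$ over all $(v_1,\dots,v_N)\in(-1,1)^N$. Some electorate sustains accountability if $\hat c<\xi_N^*$, and none does if $\hat c>\xi_N^*$. In the first case, the supremum of electoral selection is $\xi_N^*/2$.

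Let $Z_*\in(0,1)$ be the smallest overlap on the frontier, and let $P_0$ be a centrist's incentive power, so that $h(P_0)=I$. The \emph{fully polarized} profile has $n$ voters at each corner and one centrist. By Lemma \ref{lem_wings}, it has
\begin{equation}\label{eq_polar}
1-\xi=(1-P_0)d^n.
\end{equation}

\begin{thm}\label{thm_best}
Fix $h$ and $I$.
\begin{enumerate}[(i)]
\item There are $C_1,C_2>0$ such that $C_1N^{-1/2}Z_*^N\le1-\xi_N^*\le C_2Z_*^N$ for every odd $N\ge3$. If a frontier signal other than a corner has overlap $Z_*$, then $1-\xi_N^*=\Theta(N^{-1/2}Z_*^N)$. Two-wing profiles achieve both upper estimates.
\item If the neutral signal has overlap $Z_*$, then the all-centrist electorate is the unique maximizer of $\xi$ for every $N$. Otherwise it fails to be a maximizer for all large $N$.
\item Suppose that only the corners have overlap $Z_*$, and that \textup{(H$_\beta$)} holds for some $\beta>1/2$. Then
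\[
1-\xi_N^*=(1+o(1))(1-P_0)d^n.
\]
If $\beta=1$, then for all large $N$ we have $\xi_N^*=1-(1-P_0)d^n$. The supremum is then attained, and precisely by the electorates whose signals are fully polarized.
\end{enumerate}
\end{thm}

\subsection{Comparative statics}\label{sec_cs}

The curvature of $h$ determines which case applies.

\begin{prop}\label{prop_cs}
Fix any common bandwidth.
\begin{enumerate}[(i)]
\item If $\kappa$ is nondecreasing, then the all-centrist electorate is the unique maximizer of $\xi$ for every $N$.
\item If $\kappa$ is strictly decreasing, then only the corners have overlap $Z_*$. Moreover, let $0\le v<v'<1$ induce different signals. For all large $N$, the two-wing electorate with preferences $\pm v'$ has strictly higher $\xi$ than the one with preferences $\pm v$.
\end{enumerate}
\end{prop}

Under both standard costs, the ambiguity that LH find with three voters is therefore resolved in favor of partisanship once the wings are large.

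\begin{example}
Let $h''(\mu)$ be proportional to $(1-\mu^2)^{-\sigma}$, where $0\le\sigma<2$. If $\sigma\ge3/2$, Proposition \ref{prop_cs}(i) applies. If $\sigma<3/2$, then $\kappa$ is strictly decreasing and (H$_\beta$) holds for every $\beta\le1$ with $\beta<2-\sigma$. Hence Theorem \ref{thm_best}(iii) applies.

For $h(\mu)=\mu^2$ we have $P_0=\sqrt I$ and $d=(1-I)/(1+I)$. Take $I=0.1$. With $N=101$, centrists have $1-\xi\approx1.1\times10^{-3}$, whereas full polarization has $1-\xi\approx3.0\times10^{-5}$. With $N=3$, centrists have $\xi\approx0.459$ and full polarization has $\xi\approx0.441$. So the restriction to large $N$ in Theorem \ref{thm_best}(iii) cannot be dropped. \hfill$\diamondsuit$
\end{example}

\section{Extensions}

\paragraph{Even electorates} Suppose that $2n+2$ voters break ties with a fair coin. The outcome has the same distribution as if a uniformly chosen ballot were discarded. The bounds in Theorem \ref{thm_all}(ii) therefore hold with $N=2n+1$, and identical centrists still attain the upper one.

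\paragraph{Unequal masses} Theorem \ref{thm_all}(i) holds for arbitrary voting weights, with the same proof. The upper bound does not. Give one voter $2n-1$ votes and the signal $(d,0)$, and give each of $2n$ others one vote and the signal $(0,d)$. Every overlap is $\sqrt d$. The incumbent always wins in the good state, and he wins in the bad state with probability $d^{2n}$. For large $n$, this is smaller than \eqref{eq_neutral} would allow.

\section{Concluding remarks}

In a large electorate, the social value of partisanship depends on whether biased signals achieve a smaller overlap than neutral ones at the same attention cost. Two questions remain open here. Our proof gives no explicit size beyond which full polarization is exactly optimal. We also do not identify the best small electorate when the neutral signal fails to minimize overlap.

\appendix
\numberwithin{equation}{section}
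\section{Proofs}

\subsection{Useful observations and their proofs}

Write $M=n+1$. Let $e_j(r)$ be the $j$th elementary symmetric polynomial of a vector $r$, with $e_j=0$ if $j$ is negative or exceeds the length of $r$. Let $r_{-k}$ be $r$ without its $k$th entry. We use Newton's inequalities: for a positive vector of length $l$, the sequence $e_j/\binom lj$ is log-concave. In particular, $e_j^2>e_{j-1}e_{j+1}$ for $0\le j\le l$. It also follows that sums of independent Bernoulli variables have log-concave distributions.

\begin{obs}\label{obs_var}
Let $1\le m\le n$ and $s\in(0,1)^{N-m}$. Let $Y$ have probability mass function $f(y)\propto\binom my e_{M-y}(s)$ on $\{0,\dots,m\}$. Then
\[
\Var Y<\frac{\EE Y\,(M-\EE Y)}{2M}.
\]
\end{obs}

\begin{proof}
\textbf{Step 1.} We first prove the inequality for the distributions
\[
f_t(y)\propto\binom my\binom{N-m}{M-y}t^y,\qquad t>1.
\]
Under $f_t$, set
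\[
\nu=\frac{\EE Y}{M}\in(0,1),\qquad \nu'=\frac{2m}{N}-\nu,\qquad \psi(t)=\Var Y-\frac{M\nu(1-\nu)}2.
\]
We must show that $\psi(t)<0$. Summing the identity
\[
y(y+n-m)f_t(y)=t(m-y+1)(M-y+1)f_t(y-1)
\]
over $y=1,\dots,m$ gives $\EE[Y(Y+n-m)]=t\,\EE[(m-Y)(M-Y)]$. Since $N=2M-1$, the first expectation equals $\psi+\frac{MN}2\nu(1-\nu')$ and the second equals $\psi+\frac{MN}2(1-\nu)\nu'$. Hence
\begin{equation}\label{eq_psi}
(t-1)\psi(t)=\frac{MN}2\big[\nu(1-\nu')-t(1-\nu)\nu'\big].
\end{equation}

Suppose that $\psi(t)=0$ for some $t>1$. Since $\nu+\nu'<1$, equation \eqref{eq_psi} forces $0<\nu'<\nu$. Therefore
\[
\nu(1-\nu)-\nu'(1-\nu')=(\nu-\nu')(1-\nu-\nu')>0.
\]
At this point $d\nu/d\log t=\Var Y/M=\nu(1-\nu)/2$. So the derivative of the bracket in \eqref{eq_psi} with respect to $\log t$ is
\[
\frac{\nu(1-\nu')}2\left[\frac{\nu(1-\nu)}{\nu'(1-\nu')}-1\right]>0.
\]
Thus $\psi'>0$ at every zero of $\psi$ in $(1,\infty)$. As $t\to\infty$, $f_t$ concentrates on $m$, so $\psi\to-m(M-m)/(2M)<0$. If $\psi$ were nonnegative anywhere in $(1,\infty)$, it would have a last zero, and $\psi'\le0$ there. This is a contradiction.

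\textbf{Step 2.} We compare $f$ with $f_t$ by the relative log-concavity argument of Whitt (1985). Let $E_j=e_j(s)/\binom{N-m}{j}$. By Newton's inequalities, $E_j/E_{j-1}\le E_1<1$. Hence $f(y)/f_1(y)\propto E_{M-y}$ is strictly increasing and log-concave in $y$. The mean of $f$ therefore lies strictly between the mean of $f_1$ and $m$, and it equals the mean of $f_t$ for some $t>1$.

The ratio $f/f_t$ is log-concave, so $\{y:f(y)\ge f_t(y)\}$ is a nonempty interval $\{y_1,\dots,y_2\}$. Then $(y-y_1)(y-y_2)(f(y)-f_t(y))\le0$ for all $y$. Summing over $y$ shows that the variance of $f$ is at most that of $f_t$. Step 1 completes the proof.
\end{proof}

For the next observation, fix a set $A\subset\{1,\dots,N\}$ with $1\le|A|\le n$, and fix $a\in A$. Given $s\in(0,1)^{A^c}$, let $r$ equal $1$ on $A$ and $s$ on $A^c$. Define
\[
g_k(r)=\sqrt{r_k}\,e_n(r_{-k}),\qquad z_k(s)=\frac{g_k(r)}{g_a(r)}\quad(k\notin A).
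\]
Vector inequalities are coordinatewise, and $\ll$ means strict in every coordinate.

\begin{obs}\label{obs_rigid}
If $s\le s'$ and $z(s)=z(s')$, then $s=s'$.
\end{obs}

\begin{proof}
\textbf{Step 1.} \emph{$\partial z_k/\partial s_j<0$ for $j\ne k$.} Let $U=e_n/e_{n-1}$, evaluated at $r$ without entries $a$ and $k$. Then $z_k=\sqrt{s_k}\,(U+1)/(U+s_k)$. Since $s_k<1$, this has a negative derivative in $U$. The derivative $\partial U/\partial s_j$ has the sign of $e_{n-1}^2-e_ne_{n-2}$, evaluated at $r$ without entries $a,k,j$. That quantity is positive.

\textbf{Step 2.} \emph{At every $s$ there is a direction that strictly raises every coordinate of $s$ and strictly lowers every coordinate of $z$.}

Let $J_{kj}=\partial\log g_k/\partial\log r_j$ for $1\le k,j\le N$. Draw an $M$-element set $T\subset\{1,\dots,N\}$ with probability proportional to $\prod_{k\in T}r_k$. Let $\pi_k=\PP(k\in T)=r_ke_n(r_{-k})/e_M(r)$. Direct differentiation gives
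\[
J_{kk}=\tfrac12,\qquad \pi_kJ_{kj}=\PP(j,k\in T)\quad(j\ne k).
\]
So $J$ is self-adjoint for the inner product $\langle w,w'\rangle=\sum_k\pi_kw_kw'_k$, and
\[
\langle w,Jw\rangle=\EE\Big[\Big(\sum_{k\in T}w_k\Big)^2\Big]-\frac12\sum_k\pi_kw_k^2.
\]
By homogeneity, $J\mathbf 1=(n+\frac12)\mathbf 1$. By symmetry, $J$ preserves the space of vectors that are constant on $A$.

The variable $Y=|T\cap A|$ has the distribution in Observation \ref{obs_var}. For $w=\mathbf 1_A-(\EE Y/M)\mathbf 1$, we obtain
\[
\langle w,Jw\rangle=\Var Y-\frac{\EE Y\,(M-\EE Y)}{2M}<0.
\]
Hence $J$ has an eigenvector $u$ that is constant on $A$ and has an eigenvalue $-\lambda<0$. It is not a multiple of $\mathbf 1$.

The Jacobian of $\log z$ with respect to $\log s$ is $H=(J_{kj}-J_{aj})_{k,j\notin A}$. The nonzero vector $(u_k-u_a)_{k\notin A}$ is an eigenvector of $H$ with eigenvalue $-\lambda$. By Step 1, $-H$ has positive off-diagonal entries. Apply the Perron--Frobenius theorem to $-H$ plus a large multiple of the identity. It shows that $-H$ has a strictly positive eigenvector with eigenvalue at least $\lambda$. Moving $\log s$ along this vector proves the claim.

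\textbf{Step 3.} We finish with an order-interval argument in the spirit of Dancer and Hess (1991). Suppose that $s\le s'$, $s\ne s'$, and $z(s)=z(s')$. If $s_k=s'_k$ for some $k$, then Step 1 gives $z_k(s)>z_k(s')$. So $s\ll s'$. By Step 2, there is $s''$ with $s\ll s''\ll s'$ and $z(s'')\ll z(s')$.

Let $x$ maximize $\sum_kx_k$ over the nonempty compact set
\[
\{x:\ s''\le x\le s',\ z(x)\le z(s'')\}.
\]
If $x_k=s'_k$ for some $k$, then Step 1 gives $z_k(x)\ge z_k(s')>z_k(s'')$, which is impossible. So $x\ll s'$. By Step 2 we can then raise $x$ within the set, a contradiction.
\end{proof}

\subsection{Proofs of lemmas}

\paragraph{Proof of Lemma \ref{lem_wings}} Condition on $\omega=1$, and pair each voter in one wing with a voter in the other. Score a pair $+1$ if both vote $R$, $-1$ if both vote $L$, and $0$ otherwise. The first two events have probabilities $a=(1-p)(1-q)$ and $b=pq$, and $a-b=P_1$. Let $S_j$ be the total score of $j$ pairs, so that $\PP(S_j=0)=D_j$. By the symmetry between the states,
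\[
\xi=2\,\PP(R\text{ wins}\mid\omega=1)-1=\EE\sgn S_n+D_nP_0.
\]
Reversing the sign of every score shows that $b\,\PP(S_j=1)=a\,\PP(S_j=-1)$. Hence
\[
\EE\sgn S_{j+1}-\EE\sgn S_j=(a-b)D_j-b\,\PP(S_j=1)+a\,\PP(S_j=-1)=P_1D_j.
\]
This proves the formula for $\xi$. The lower bound on $1-\xi$ follows from $\EE\sgn S_n\le1-D_n$. The law of large numbers gives $P_1\sum_{j\ge0}D_j=1$, and the upper bound follows.

Finally, $D_j$ is the sum of the squares of the $j+1$ terms in the binomial expansion of $Z^j$. So $Z^{2j}/(j+1)\le D_j\le Z^{2j}$. If $pq>0$, these terms divided by $Z^j$ form a nondegenerate binomial distribution, whose largest probability is $O(j^{-1/2})$. This gives the last claim. \qed

\paragraph{Proof of Lemma \ref{lem_front}} The signal $(p,q)$ costs
\[
K(p,q)=\frac{1-p+q}2\,h\Big(\frac{1-p-q}{1-p+q}\Big)+\frac{1+p-q}2\,h\Big(\frac{1-p-q}{1+p-q}\Big),
\]
where a term with zero weight is zero. This function is continuous and symmetric. It is convex because each term is a perspective of $h$. The function $K(0,\cdot)$ falls strictly from $h(1)$ to $0$, and $K(0,d)=I$.

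For $p\in[0,d]$, let $\Gamma(p)=\min\{q:K(p,q)\le I\}$. The set $\{K\le I\}$ is compact and convex, so $\Gamma$ is convex and continuous. We have $\Gamma(0)=d$, $\Gamma(d)=0$, and $\Gamma>0$ on $[0,d)$. Hence $\Gamma$ is strictly decreasing. Its graph is the set of undominated feasible error pairs. That set is symmetric, so $\Gamma$ is its own inverse.

\medskip\noindent Part (i): A voter with preference $v$ minimizes $(1+v)p+(1-v)q$, so he chooses a point of the frontier. For $0<p<d$, the graph has a supporting line with finite negative slope. This slope equals $-(1+v)/(1-v)$ for some $v\in(-1,1)$.

\medskip\noindent Part (ii): By convexity, (H$_\beta$) makes $h$ H\"older continuous with exponent $\beta$. For $p\le(1-d)/2$ and $q\le d$, the denominators in $K$ are bounded away from zero. So $|K(p,q)-K(0,q)|=O(p^\beta)$, uniformly in $q$. By convexity, $K(0,q)\ge I+I(d-q)/(1-d)$ for $q\le d$. Taking $q=\Gamma(p)$ gives $d-\Gamma(p)\le Cp^\beta$ for a constant $C$, which we may enlarge to cover all $p\in[0,d]$. If $\beta=1$, then $(0,d)$ is optimal whenever $1+v\ge C(1-v)$. The other corner is symmetric.

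\medskip\noindent Part (iii): By symmetry, take $p\le q$. Let $-x$ and $y$ be the two posterior means. Moving from the neutral signal to the corner raises $x$ to $1$ along the downward-sloping curve on which cost equals $I$. Between the endpoints, $0<y<x<1$. For an even function $f$, let
\[
F^f(x,y)=\frac{yf(x)+xf(y)}{x+y}.
\]
The attention cost is $F^h$. Also, $1-Z=F^{f_0}$ for $f_0(u)=1-\sqrt{1-u^2}$. For $f\in\{h,f_0\}$, differentiation and integration by parts give
\[
F^f_x=\frac{y}{(x+y)^2}\int_{-y}^x(u+y)f''(u)\,du,\qquad
F^f_y=\frac{x}{(x+y)^2}\int_{-y}^x(x-u)f''(u)\,du.
\]
Let $b_f$ be the mean of $u$ under the density proportional to $f''$ on $[-y,x]$. Then $F^f_x/F^f_y=y(y+b_f)/[x(x-b_f)]$, which is strictly increasing in $b_f$. Along the curve, $dy/dx=-F_x^h/F_y^h$. So $dZ/dx$ has the sign of $b_h-b_{f_0}$.

Since $f''$ is even, $b_f$ is also the mean of $\chi(|u|)$, where $\chi(w)=w\,\mathbf 1\{w>y\}$ is nondecreasing. Also, $h''(u)=\kappa(|u|)f_0''(u)$. Thus $b_h-b_{f_0}$ has the sign of the covariance of $\chi(|u|)$ and $\kappa(|u|)$ under the density proportional to $f_0''$. This covariance is nonnegative if $\kappa$ is nondecreasing, and negative if $\kappa$ is strictly decreasing. \qed

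\paragraph{Proof of Lemma \ref{lem_major}} Write $Z=\cos\alpha$, where $0<\alpha<\pi/2$.

\paragraph{Step 1.} \emph{Parametrize the signals.} Write a voter's probabilities of voting $R$ in the good and bad states as $\sin^2x^+$ and $\sin^2x^-$, with $x^\pm\in[0,\pi/2]$. His overlap is $\cos(x^+-x^-)$, so $x^+-x^-\le\alpha$. Raising $x^+$ or lowering $x^-$ cannot reduce $\xi$. We may therefore widen every voter's gap to exactly $\alpha$. Voter $k$ then votes $R$ in state $\pm1$ with probability
\[
a_k^\pm=a^\pm(\phi_k):=\frac{1+\sin(\phi_k\pm\alpha)}2,\qquad|\phi_k|\le\bar\phi:=\frac\pi2-\alpha.
\]
We will use three elementary facts.
\begin{enumerate}[(a)]
\item $1-a^\pm(\phi)=a^\mp(-\phi)$. Hence negating every $\phi_k$ leaves $\xi$ unchanged.
\item $\Lambda(\phi):=a^+(\phi)/a^-(\phi)=(\cos\alpha+\sin\alpha\cot x^-)^2$ is decreasing in $\phi$.
\item On $(-\bar\phi,\bar\phi)$, the odds $r^\pm=a^\pm/(1-a^\pm)$ are strictly increasing in $\phi$. Their ratio
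\[
\frac{r^+}{r^-}=\Big(\frac{\cos\phi+\sin\alpha}{\cos\phi-\sin\alpha}\Big)^2
\]
is strictly increasing in $|\phi|$.
\end{enumerate}
Let $(\phi_k)$ maximize $\xi$ over $[-\bar\phi,\bar\phi]^N$. We will show that every $\phi_k$ is zero. Let $Q_k^\pm$ be the probability in state $\pm1$ that the voters other than $k$ split evenly. Then
\begin{equation}\label{eq_foc}
\frac{\partial\xi}{\partial\phi_k}=\sqrt{a_k^+(1-a_k^+)}\,Q_k^+-\sqrt{a_k^-(1-a_k^-)}\,Q_k^-.
\end{equation}

\paragraph{Step 2.} \emph{The maximizer is interior.} Suppose that $\phi_k=-\bar\phi$. Then $a_k^-=0$ and $0<a_k^+<1$, so maximality requires $Q_k^+=0$. Every $a_j^+$ is positive. Hence at least $n+1$ voters have $a_j^+=1$, that is, $\phi_j=\bar\phi$. By symmetry, one voter at $\bar\phi$ forces at least $n+1$ voters to be at $-\bar\phi$. Any boundary coordinate would thus require $2n+2>N$ voters. So the maximizer is interior, and \eqref{eq_foc} vanishes for every $k$.

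Suppose now that $\phi^*=\max_k|\phi_k|>0$. By (a), we may assume that at least as many voters are at $\phi^*$ as at $-\phi^*$. Let $A=\{k:\phi_k=\phi^*\}$, which is nonempty.

\paragraph{Step 3.} \emph{$|A|\ge n+1$ is impossible.} Take $k\in A$. Consider an even split of the other voters, in which the set $S$ votes $R$. The ratio of its probabilities in the good and bad states is
\[
\prod_{j\ne k}\frac{1-a_j^+}{1-a_j^-}\ \prod_{j\in S}\frac{r_j^+}{r_j^-}.
\]
By (c), this ratio is largest when $S$ is an $n$-element subset of $A\setminus\{k\}$. By (a) and (b), it then equals
\[
\prod_{j\notin S\cup\{k\}}\frac{\Lambda(\phi^*)}{\Lambda(-\phi_j)}\le1.
\]
Hence $0<Q_k^+\le Q_k^-$. Moreover, $2\sqrt{a_k^\pm(1-a_k^\pm)}=\cos(\phi^*\pm\alpha)$, and $\cos(\phi^*+\alpha)<\cos(\phi^*-\alpha)$. So \eqref{eq_foc} is negative, a contradiction.

\paragraph{Step 4.} \emph{$|A|\le n$ is impossible.} In this case at most $2n$ voters have $|\phi_k|=\phi^*$, so some voter has $|\phi_k|<\phi^*$. Take $a\in A$, and set $s_k^\pm=r_k^\pm/r_a^\pm$ for $k\notin A$. By (c), we have $s^\pm\in(0,1)^{A^c}$, $s^+\le s^-$, and $s^+\ne s^-$. On the other hand,
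\[
\sqrt{a_k^\pm(1-a_k^\pm)}\,Q_k^\pm=\frac{g_k(r^\pm)}{\prod_{j=1}^N(1+r_j^\pm)}.
\]
Divide voter $k$'s first-order condition by voter $a$'s. Since $g$ is homogeneous, we get $z(s^+)=z(s^-)$. This contradicts Observation \ref{obs_rigid}.

The unique maximizer is therefore $\phi=0$, where $\xi=\bar\xi_N(Z)$ by Lemma \ref{lem_wings}. If the original profile attains this value, then its widened version is $\phi=0$. All pivot probabilities are positive there, so any nontrivial widening would have raised $\xi$ strictly. Hence the original profile is itself $\phi=0$. \qed

\subsection{Proofs of theorems and propositions}

\paragraph{Proof of Theorem \ref{thm_all}} Part (i) follows LH. If the high type is expected to exert effort, voters use their unique optimal signals. Effort then raises the probability of re-election by $\Delta\xi$, so it is a best response exactly when $\Delta\xi\ge c$. Votes depend on ability only through $\omega$, so selection is $\EE[\omega\,\mathbf 1\{R\text{ wins}\}]=\xi/2$. Without effort, the outcome is independent of ability, and selection is zero.

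In Part (ii), the upper bound and its equality case follow from Lemma \ref{lem_major}. Indeed, only centrists choose neutral signals, and a centrist's overlap determines his bandwidth.

For the lower bound, let $U_1,\dots,U_N$ be independent and uniform on $[0,1]$. Let voter $k$ vote $R$ in the good state when $U_k\le1-p_k$, and in the bad state when $U_k\le q_k$. Since $q_k\le1-p_k$, $\xi$ is the probability that $R$ wins in the good state and loses in the bad one. This happens whenever a majority of voters have $q_k<U_k\le1-p_k$. That event has probability at least $B_N(\min_kP_k)$.

For Part (iii), convexity gives $p+\Gamma(p)\le d$, so every $P_k$ is at least $1-d$. If all voters use $(0,d)$, then $\xi=1-B_N(d)=B_N(1-d)$. By Lemma \ref{lem_front}(i), this profile is a limit of profiles of optimal signals. \qed

\paragraph{Proof of Theorem \ref{thm_best}} By Lemma \ref{lem_front}(i) and continuity, $\xi_N^*$ is the maximum of $\xi$ over all profiles of frontier signals.

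\medskip\noindent Part (i): Lemma \ref{lem_major} and \eqref{eq_neutral} give the lower estimate. For the upper estimates, apply Lemma \ref{lem_wings} to a frontier signal with overlap $Z_*$.

\medskip\noindent Part (ii): The first claim follows from Lemma \ref{lem_major} with $Z=Z_*$. If the neutral signal has overlap $Z_0>Z_*$, then \eqref{eq_neutral} shows that centrists have $1-\xi$ of order at least $N^{-1/2}Z_0^N$. This exceeds $C_2Z_*^N$ for large $N$.

\medskip\noindent Part (iii): Here $Z_*^2=d$. Let $\varepsilon_0=(1-P_0)/2$ be the error probability of the neutral signal. Since that signal is the centrist's unique optimum, it uniquely minimizes $p+q$ on the frontier.

For each $n$, take a maximizing frontier profile $(p_k,q_k)$. Let $\varepsilon^\pm$ be the probability that the majority errs in state $\pm1$. By \eqref{eq_polar},
\begin{equation}\label{eq_start}
1-\xi_N^*=\varepsilon^++\varepsilon^-\le2\varepsilon_0d^n<d^n.
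\end{equation}
Order the voters so that $p_1\le\dots\le p_N$, and hence $q_1\ge\dots\ge q_N$. Let $\cR$ be the first $n$ voters, $o$ the median voter, and $\cL$ the last $n$ voters. Exchanging $p_k$ and $q_k$ for all $k$ preserves $\xi$, so we may assume that $p_o\le\varepsilon_0\le q_o$. Set
\[
t=\sum_{k\in\cR}p_k^\beta,\qquad t'=\sum_{k\in\cL}q_k^\beta.
\]
Our aim is to show that $t,t'\to0$. Below, $n$ is large, and $C$ and $c_0$ denote positive constants that do not depend on $n$.

\paragraph{Step 1.} \emph{For fixed $\delta>0$, the number $m$ of voters with $\min(p_k,q_k)\ge\delta$ is $O(\log n)$.}

Frontier signals with $\min(p,q)\ge\delta$ form a compact set on which overlap exceeds $Z_*$. So there is $\lambda\in(0,1)$ such that $(\lambda p,\lambda q)$ has overlap at least $Z_*$ for each of them. Make this replacement for the $m$ voters, and mark the new quantities with tildes. By Lemma \ref{lem_major} and \eqref{eq_neutral},
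\begin{equation}\label{eq_tilde}
\tilde\varepsilon^++\tilde\varepsilon^-\ge c_0d^n/\sqrt n.
\end{equation}

Let $S$ be the number of voters who err in the good state. Its distribution is log-concave, and its support is an interval containing $0$. If $\varepsilon^+=0$, then $\tilde\varepsilon^+=0$. Otherwise let $\tau=\PP(S=n)/\PP(S=n+1)$. The log-concave sequence $\tau^j\PP(S=j)$ takes equal values at $n$ and $n+1$, so it is maximal there. Hence
\[
\EE\tau^S\le(N+1)\tau^{n+1}\varepsilon^+.
\]
If $\tau\le1$, then $S$ has a mode above $n$. This gives $\varepsilon^+\ge1/(N+1)$, contrary to \eqref{eq_start}. So $\tau>1$ and $1\le(N+1)\tau^{n+1}d^n$. It follows that $\tau\ge d^{-1/2}$ for large $n$.

Now $\EE\tau^S=\prod_k(1+p_k(\tau-1))$. Because $\tau$ is bounded away from one, each of the $m$ replacements multiplies this product by at most some constant $\zeta<1$. Markov's inequality gives
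\[
\tilde\varepsilon^+\le\tau^{-n-1}\zeta^m\,\EE\tau^S\le(N+1)\zeta^m\varepsilon^+.
\]
The same bound holds in the bad state. Together with \eqref{eq_start} and \eqref{eq_tilde}, this yields $m=O(\log n)$.

\paragraph{Step 2.} \emph{$t=o(n)$ and $t'=o(n)$.}

Suppose that $t\ne o(n)$. Then there is $\eta\in(0,1-d)$ such that, along a subsequence, at least $\eta n$ members of $\cR$ have $p_k\ge\eta$. By the ordering, so do the $n+1$ voters outside $\cR$. Let $j=\lfloor\eta n/2\rfloor$, and fix $\delta\in(0,\min(\eta,d))$. By Step 1, we can select $n+1+j$ voters with $q_k<\delta$, and hence with $\Gamma(\delta)\le p_k\le d$. Considering the event that exactly $n+1$ of them err gives
\[
\varepsilon^+\ge\binom{n+1+j}{j}(1-d)^j\,\Gamma(\delta)^{n+1}\ge2^j\,\Gamma(\delta)^{n+1}.
\]
Since $\Gamma(\delta)\to d$ as $\delta\to0$, a small enough $\delta$ contradicts \eqref{eq_start}. The argument for $t'$ is symmetric.

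\paragraph{Step 3.} \emph{Lower bounds on the errors.} Let $\gamma=(1-d)/d$, and define
\[
G^+=\sum_{j=0}^n\binom nj\gamma^j\,\PP(\text{at least $j$ members of $\cR$ err}\mid\omega=1).
\]
Define $G^-$ in the same way, using $\cL$ and $\omega=-1$. In the good state, the majority errs if $o$ errs, exactly $j$ members of $\cL$ are correct, and at least $j$ members of $\cR$ err. These events are disjoint for different $j$, and $1-p_k\ge\gamma p_k$. This and the symmetric argument give
\begin{equation}\label{eq_G}
\varepsilon^+\ge p_o\,G^+\prod_{k\in\cL}p_k,\qquad\varepsilon^-\ge q_o\,G^-\prod_{k\in\cR}q_k.
\end{equation}

In the good state, any group of voters contains an error with probability at least $\frac12\min(1,\sum p_k)$, where the sum runs over the group. The terms $j=0,1$ therefore give
\begin{equation}\label{eq_one}
G^+\ge1+\frac{n\gamma}2\min\Big(1,\sum_{k\in\cR}p_k\Big).
\end{equation}
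Next, suppose that $\cR$ contains $j$ disjoint groups, each with $\sum p_k^\beta\ge b$, where $0<b\le1$. By the power mean inequality, such a group of size $n_i$ has $\sum p_k\ge b^2n_i^{1-1/\beta}$. Also, $\prod_in_i\le(n/j)^j\le\binom nj$. With $\rho=2-1/\beta>0$, we get
\begin{equation}\label{eq_groups}
G^+\ge\Big[\frac{\gamma b^2}2\Big(\frac nj\Big)^{\rho}\Big]^j.
\end{equation}
The analogues of \eqref{eq_one} and \eqref{eq_groups} hold for $G^-$.

Finally, Lemma \ref{lem_front}(ii) gives
\begin{equation}\label{eq_holder}
\log\frac{d}{\Gamma(u)}\le Cu^\beta\qquad\text{for }0\le u\le\varepsilon_0.
\end{equation}
Every $k\in\cR$ has $p_k\le\varepsilon_0$, so $\prod_{k\in\cR}q_k\ge d^ne^{-Ct}$. Since $q_o\ge\varepsilon_0$, \eqref{eq_start} and \eqref{eq_G} imply
\begin{equation}\label{eq_Gminus}
G^-\le2e^{Ct}.
\end{equation}
Note also that every $k\in\cL$ satisfies
\begin{equation}\label{eq_po}
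p_k\ge p_o\ge\max_{i\in\cR}p_i\ge(t/n)^{1/\beta}\ge(t/n)^2.
\end{equation}

\paragraph{Step 4.} \emph{$t$ is bounded.}

Suppose that $t\to\infty$ along a subsequence. Each $p_k^\beta$ is at most one, so we can greedily form $\lfloor t/2\rfloor$ groups with $b=1$. Since $n/t\to\infty$ by Step 2, \eqref{eq_groups} gives
\[
\log G^+\ge c_0\,t\log(n/t).
\]
Likewise, $(\log G^-)/t'\to\infty$ along any subsequence on which $t'\to\infty$. By \eqref{eq_Gminus}, this forces $t'=o(t)$.

Every $k\in\cL$ satisfies $\log(d/p_k)\le Cq_k^\beta\log(n/t)$. This follows from \eqref{eq_holder} if $q_k\le\varepsilon_0$, and from \eqref{eq_po} if $q_k>\varepsilon_0$. So \eqref{eq_G} and \eqref{eq_po} give
\[
\log(\varepsilon^+/d^n)\ge(c_0t-2-Ct')\log(n/t)\to\infty,
\]
contrary to \eqref{eq_start}.

\paragraph{Step 5.} \emph{$t\to0$ and $t'\to0$.}

By Step 4 and \eqref{eq_Gminus}, $G^-$ is bounded. The analogue of \eqref{eq_one} then gives $\sum_{k\in\cL}q_k=O(1/n)$. By the power mean inequality, $t'=O(n^{1-2\beta})\to0$. In particular, \eqref{eq_holder} now applies to every member of $\cL$. So \eqref{eq_start} and \eqref{eq_G} yield
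\begin{equation}\label{eq_final}
2\varepsilon_0\ge\frac{1-\xi_N^*}{d^n}\ge p_o\,G^+e^{-Ct'}+q_o\,G^-e^{-Ct}.
\end{equation}
Thus $p_oG^+$ is bounded. Let $u=\max_{k\in\cR}p_k$. By \eqref{eq_one}, $p_oG^+\ge n\gamma u^2/2$, so $u\to0$.

Suppose that $t\ge t_0$ along a subsequence, for some $t_0\in(0,1]$. Fix an integer $j>2/\rho$, and let $b=t_0/(2j)$. Once $u^\beta\le b$, we can greedily form $j$ groups as in \eqref{eq_groups}. Together with \eqref{eq_po}, this gives $p_oG^+\ge c_0n^{j\rho-2}\to\infty$, a contradiction. So $t\to0$.

\paragraph{Step 6.} \emph{Conclusion.}

We have $G^\pm\ge1$ and $p_o+q_o\ge2\varepsilon_0$. So \eqref{eq_final} gives $(1-\xi_N^*)/d^n\to2\varepsilon_0=1-P_0$, which is the first claim. It also gives $p_o+q_o\to2\varepsilon_0$. By compactness and the uniqueness of the minimizer of $p+q$, both $p_o$ and $q_o$ tend to $\varepsilon_0$.

Now let $\beta=1$. For large $n$, we have $p_o,q_o\ge\varepsilon_0/2$, and both exponentials in \eqref{eq_final} exceed $1/2$. By \eqref{eq_one} and its analogue, $G^+\ge1+n\gamma t/2$ and $G^-\ge1+n\gamma t'/2$. Using $e^{-x}\ge1-x$ in \eqref{eq_final}, we obtain
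\[
2\varepsilon_0\ge p_o+q_o+\Big(\frac{n\gamma\varepsilon_0}8-C\Big)(t+t').
\]
For large $n$, this forces $t=t'=0$ and $p_o=q_o=\varepsilon_0$. That is, the profile is fully polarized. The sequence of maximizers was arbitrary, so every maximizer is fully polarized for all large $n$. By Lemma \ref{lem_front}(ii), this profile is generated by preferences in $(-1,1)$. \qed

\paragraph{Proof of Proposition \ref{prop_cs}} Part (i) follows from Lemma \ref{lem_front}(iii) and Theorem \ref{thm_best}(ii). The first claim of Part (ii) also follows from Lemma \ref{lem_front}(iii). The signal chosen at $v'$ is closer to the corner than the one chosen at $v$, so its overlap is strictly smaller. By Lemma \ref{lem_wings}, a two-wing profile with overlap $Z$ has $(1-\xi)^{1/(2n)}\to Z$. The comparison follows. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
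\item Aytimur, R. E., and C. Bruns (2016): ``Accountability with Large Electorates,'' working paper, University of G\"ottingen.
\item Baillon, J.-B., R. Cominetti, and J. Vaisman (2016): ``A Sharp Uniform Bound for the Distribution of Sums of Bernoulli Trials,'' \emph{Combinatorics, Probability and Computing}, 25, 352--361.
\item Calvert, R. L. (1985): ``The Value of Biased Information: A Rational Choice Model of Political Advice,'' \emph{Journal of Politics}, 47, 530--555.
\item Cheng, X., and T. B\"orgers (2026): ``Diversity, Disagreement, and Information Aggregation,'' arXiv:2612.06946.
\item Dancer, E. N., and P. Hess (1991): ``Stability of Fixed Points for Order-Preserving Discrete-Time Dynamical Systems,'' \emph{Journal f\"ur die reine und angewandte Mathematik}, 419, 125--139.
\item Dewatripont, M., and J. Tirole (1999): ``Advocates,'' \emph{Journal of Political Economy}, 107, 1--39.
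\item Hoeffding, W. (1956): ``On the Distribution of the Number of Successes in Independent Trials,'' \emph{Annals of Mathematical Statistics}, 27, 713--721.
\item Kailath, T. (1967): ``The Divergence and Bhattacharyya Distance Measures in Signal Selection,'' \emph{IEEE Transactions on Communication Technology}, 15, 52--60.
\item Kontorovich, A. (2026): ``TV Homogenization Inequalities,'' arXiv:2601.04079.
\item Li, A., and L. Hu (2023): ``Electoral Accountability and Selection with Personalized Information Aggregation,'' \emph{Games and Economic Behavior}, 140, 296--315; arXiv:2009.03761.
\item Martinelli, C. (2006): ``Would Rational Voters Acquire Costly Information?'' \emph{Journal of Economic Theory}, 129, 225--251.
\item Suen, W. (2004): ``The Self-Perpetuation of Biased Beliefs,'' \emph{Economic Journal}, 114, 377--396.
\item Tsitsiklis, J. N. (1988): ``Decentralized Detection by a Large Number of Sensors,'' \emph{Mathematics of Control, Signals, and Systems}, 1, 167--182.
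\item Whitt, W. (1985): ``Uniform Conditional Variability Ordering of Probability Distributions,'' \emph{Journal of Applied Probability}, 22, 619--633.
\end{list}

\end{document}
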